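\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbf{E}}
\newcommand{\OPT}{\textnormal{\textsc{Opt}}\xspace}
\newcommand{\ALG}{\textnormal{\textsc{Alg}}\xspace}
\newcommand{\SH}{\textnormal{\textsc{Shuffle}}\xspace}

\title{One Shuffle Suffices: A Short Proof for\\ Generalized $k$-Server in Uniform Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the generalized $k$-server problem, each of $k$ servers lives in a separate
metric space. A request names one point in every space, and some server has to
reach the point named for it. For uniform metrics, Bienkowski, Je\.z and Schmidt
[ISAAC 2019] gave an $O(k^2 \log k)$-competitive randomized algorithm, and Hwang
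[2026] lowered the ratio to the optimal $O(k \log k)$.

We give a simpler proof of both bounds. Our algorithm shuffles a fixed list of
deterministic strategies once, and then always follows the first one that has not
used up its moves. Its competitive ratio is at most $6k \ln k + 3$. The analysis
has two short steps and uses no weights, couplings or potential functions.

We also shorten the proof of the $\Omega(k)$ lower bound of Bienkowski et al.
\end{abstract}

\section{Introduction}

In the $k$-server problem of Manasse et al.~\cite{MMS90}, points of a metric
space are requested one by one, and an online algorithm must bring one of its $k$
servers to each of them before it sees the next. The algorithm pays for the
distance traveled. Its quality is measured by the \emph{competitive ratio}, which
compares this payment with that of the best offline solution.

The \emph{generalized $k$-server problem} of Koutsoupias and Taylor~\cite{KT04}
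gives every server $s_i$ a separate space $M_i$. A request now offers a point
$r_i \in M_i$ for each $i$, and the algorithm chooses which of the $k$ offers to
take. Already for uniform metrics, there are two apparent obstacles to a good
randomized algorithm: the number of configurations is not bounded in terms of
$k$, and one request may rule out almost all of them. We avoid both by randomizing
over the \emph{order in which the servers move}, and letting the requests
determine where they go.

\subsection{Previous Work}

For the generalized problem in arbitrary metrics, constant competitive ratios are
known for two servers~\cite{SS06}. For larger $k$, research has concentrated on
the following two settings.

\begin{description}
\item[Uniform metrics.] Here all nonzero distances equal $1$. Deterministic
algorithms cannot beat $2^k-1$~\cite{KT04}. Bansal et al.~\cite{BEKN18} achieved
$O(k \cdot 2^k)$ deterministically and $O(k^3 \log k)$ with randomization.
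Bienkowski et al.~\cite{BJS19} improved the latter to $O(k^2 \log k)$ and proved a
lower bound of $\Omega(k)$. They decompose the feasible configurations into
subspaces, map these to the nodes of a tree, and solve a \emph{Hydra game} on the
tree with a potential function.

Recently, Hwang~\cite{Hwang26} gave a $(k+1)\ln(2k)$-competitive algorithm, and an
$\Omega(k \log k)$ lower bound for spaces of $k$ points. His proof of the upper
bound is the simplest that we know of. It defines multiplicative weights on
configurations, and verifies by induction that a coupling keeps the servers
distributed according to them. It then bounds the movement by the drop in the
logarithm of the total weight, and bounds the final weight using a lazy offline
solution.

\item[Weighted uniform metrics.] Here the nonzero distances in $M_i$ equal some
$w_i$. Bijoy et al.~\cite{BMC25} obtained a randomized ratio of $\exp(O(k^2))$ for
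weighted $k$-server and sketched the extension to the generalized problem.
Hwang~\cite{Hwang26} reduced it to $20^k$.
\end{description}

\subsection{Our Results and Paper Organization}

In Section~\ref{sec:upper}, we prove from scratch that a simple algorithm \SH is
$(6k \ln k + 3)$-competitive in uniform metrics. This implies the main theorem
of~\cite{BJS19}, with a factor of $k$ to spare. From Hwang's proof we keep only the
comparison with a lazy offline solution. The weights, the coupling, the induction
and the logarithmic potential all disappear. In their place we use phases and one
observation: in a random list, the $j$-th item outlives all its predecessors with
probability at most $1/j$. The price is a leading constant six times Hwang's and
an additive term depending on $k$, which the definition in~\cite{BJS19} allows.

The ingredients have a history, and our contribution is a way of combining them
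that leaves almost nothing to verify. Hwang~\cite{Hwang26} saw that the $k$-fold
branching of lazy solutions leads to the ratio $O(k \log k)$, and
Lemma~\ref{lem:opt} is a variant of his lemma on such solutions. Describing a
solution by server indices is standard in online computation with
advice~\cite{EFKR11}, where advice strings have also been combined as
experts~\cite{Mik16}. Following a random survivor at harmonic cost goes back to
uniform task systems~\cite{BLS92} and the marking algorithm~\cite{FKLMSY91}. It is
applied to subspaces in~\cite{BEKN18} and to simulated strategies
in~\cite{BMC25}; see also~\cite{ABM93} on combining online algorithms. Our analysis
of it is the classical count of records in a random permutation.

The remaining parts are not needed for the upper bound.
Section~\ref{sec:lower} gives a short proof of the $\Omega(k)$ lower bound
of~\cite{BJS19}, and Section~\ref{sec:final} shows that shuffling also solves the
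Hydra game.

\section{Algorithm for the Generalized \texorpdfstring{$k$}{k}-Server Problem}
\label{sec:upper}

\subsection{Preliminaries}

The spaces $M_1,\dots,M_k$ are uniform and of any size. A \emph{configuration}
$c \in \prod_i M_i$ lists the positions of the servers $s_1,\dots,s_k$. Changing
it costs the number of servers moved, and hence at most $k$. Configuration $c$
\emph{covers} a request $r \in \prod_i M_i$ if $c_i = r_i$ for some $i$. An
algorithm starts in a given initial configuration and \emph{services} each request
by being in a configuration that covers it.

We write \OPT for an optimal offline solution. A randomized online algorithm \ALG
is \emph{$\beta$-competitive} if $\E[\ALG(I)] \le \beta \cdot \OPT(I) + \gamma$
for every request sequence $I$, where $\gamma$ may depend on $k$ but not on $I$.
The sequence is fixed in advance, that is, the adversary is oblivious. Let
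$H(n) = \sum_{j=1}^n 1/j \le 1 + \ln n$.

\subsection{Randomized Algorithm Definition}

A \emph{script} is a word of length $2k$ over the alphabet $\{1,\dots,k\}$, so
there are $N = k^{2k}$ scripts. Each script controls its own $k$ virtual servers.
If they cover the current request $r$, it does nothing. Otherwise, it reads its
next letter $i$ and moves $s_i$ to $r_i$. A script is \emph{alive} while it has an
unread letter. Right after its $2k$-th move it becomes \emph{dead} and takes no
further requests.

We simulate all scripts in parallel, in \emph{phases}. At the start of a phase,
every script is put in the initial configuration with all its letters unread. The
phase is \emph{finished} once all scripts are dead, and the next request then
opens a new phase. Thus, whenever a request arrives, some script is alive and
services it. Note that this simulation is deterministic.

\begin{quote}
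\textbf{Algorithm \SH.} Before the first request, list the $N$ scripts in a
uniformly random order. When a request arrives, \emph{follow} the first script on
the list that is alive, that is, move to the configuration in which this script
services the request.
\end{quote}

\subsection{Analysis}

We fix a request sequence $I$. This fixes the phases and the behavior of every
script.

\begin{lemma}\label{lem:opt}
In every finished phase, \OPT pays at least $k$.
\end{lemma}

\begin{proof}
Some script imitates \OPT throughout its life in this phase: whenever it has to
move for a request $r$, it moves a server $s_i$ that \OPT has at $r_i$ when
servicing $r$. Indeed, such an $i$ always exists, so we may choose the letters one
by one, and fill in arbitrarily any that are never read.

As the phase is finished, this script makes $2k$ moves. Between two consecutive
moves of the same server $s_i$ by the script, \OPT also moves $s_i$, because it has
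$s_i$ at the destinations of both moves, and these differ. So for each $i$, \OPT
moves $s_i$ at most one time fewer than the script does. In total, it makes at
least $2k - k$ moves.
\end{proof}

\begin{lemma}\label{lem:alg}
In every phase, finished or not, the expected cost of \SH is at most
$3k \cdot H(N)$.
\end{lemma}

\begin{proof}
Each script is followed during a single, possibly empty, block of consecutive
requests of the phase. This block costs \SH at most $3k$: at most $k$ for its first
request, and at most $2k$ for copying the later moves of the script.

Let the \emph{lifetime} of a script be the number of requests of the phase that it
services. The $j$-th script on the list is followed only if its lifetime is
strictly longer than those of the $j-1$ scripts before it. Among any $j$ scripts,
at most one has a strictly longest lifetime, and given the set of the first $j$
scripts, each of them is equally likely to come last. Hence the $j$-th script is
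followed with probability at most $1/j$. Summing over $j$ proves the lemma.
\end{proof}

\begin{theorem}\label{thm:main}
\SH is $(6k \ln k + 3)$-competitive for the generalized $k$-server problem in
uniform metrics. In particular, it is $O(k^2 \log k)$-competitive.
\end{theorem}

\begin{proof}
Suppose that $I$ has $f$ finished phases. There is at most one further phase, and
$kf \le \OPT(I)$ by Lemma~\ref{lem:opt}. By Lemma~\ref{lem:alg},
\[
  \E[\SH(I)] \le 3k \cdot H(N) \cdot (f+1) \le 3H(N) \cdot \OPT(I) + 3k \cdot H(N),
\]
and $H(N) \le 1 + 2k \ln k$.
\end{proof}

\section{Lower bound}
\label{sec:lower}

As in~\cite{BJS19}, we confine the algorithm to a shrinking set of mutually
distant configurations. There, configurations are removed one at a time, guided by
the algorithm's distribution. We remove a random half at once, which makes it
unnecessary to track that distribution. The starting set comes from the usual
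Gilbert--Varshamov argument. Let $d = \lfloor k/8 \rfloor$.

\begin{lemma}\label{lem:code}
There is a set $Q_0 \subseteq \{0,1\}^k$ of $2^d$ words whose pairwise Hamming
distances exceed $k/4$.
\end{lemma}

\begin{proof}
By Hoeffding's inequality~\cite{Hoe63}, $k$ fair coins show at most $k/2 - t$
heads with probability at most $e^{-2t^2/k}$. For $t = k/4$, this says that a ball
of radius $k/4$ contains at most an $e^{-k/8} \le 2^{-d}$ fraction of all words.
Thus, we can pick $2^d$ words in turn, each outside the balls around the earlier
ones.
\end{proof}

\begin{theorem}\label{thm:lower}
If every $M_i$ has at least two points, then every randomized online algorithm has
competitive ratio at least $d/16 = \Omega(k)$.
\end{theorem}

\begin{proof}
Name two points of each space $0$ and $1$, where $0$ is the initial position. All
requests will lie in $\{0,1\}^k$. We may assume that the algorithm's configurations
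do too, since replacing all other points by $0$ neither raises the cost nor
uncovers a request. To \emph{penalize} a configuration $c$, we request its bitwise
complement, which every configuration except $c$ covers.

The input consists of $n$ independent random phases, each with stages $0,\dots,d$.
For $j \ge 1$, let $Q_j$ be a uniformly random half of $Q_{j-1}$. Stage $j$ has $k$
rounds, and each round penalizes all configurations outside $Q_j$. The only element
of $Q_d$ covers the whole phase, so \OPT pays at most $nk$ in total.

Let $C_j$ be the algorithm's cost in stage $j$ of a phase. Either $C_j \ge k$, or
the algorithm stands still for a whole round of this stage, necessarily in $Q_j$.
Fix $j < d$, and condition on the algorithm's random bits and on the input up to
the end of stage $j$. If $C_j < k$, the algorithm has visited some $x \in Q_j$ in
stage $j$, and $x \notin Q_{j+1}$ with probability $1/2$. In that event, stage
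$j+1$ either costs at least $k$ or brings the algorithm to $Q_{j+1}$, at distance
more than $k/4$ from $x$. In all cases, $\E[C_j + C_{j+1}] \ge k/8$.

Summing over $j < d$ counts each stage at most twice, so the expected cost of a
phase is at least $dk/16$. Averaging the definition of $\beta$-competitiveness over
our input gives $ndk/16 \le \beta nk + \gamma$ for all $n$, and hence
$\beta \ge d/16$.
\end{proof}

\section{Final remarks}
\label{sec:final}

The length of the scripts explains the factor of $k$ that we gain
over~\cite{BJS19}. With $k+1$ letters, the proof of Lemma~\ref{lem:opt} charges
\OPT only $1$ per phase, and we get the ratio $O(k^2 \log k)$. With $2k$ letters,
it charges \OPT $k$ times more, while our bound on the online cost of a phase grows
only by a constant factor.

Although we did not need the Hydra game, the $O(h \cdot (1 + \log L))$ bound
of~\cite{BJS19} for it follows in the same way. The game is played on a rooted tree
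with height $h$ and $L$ leaves, where initially only the root is alive. An
oblivious adversary repeatedly kills an alive node, whose children become alive,
until all nodes but one leaf are dead. The player must stay at alive nodes and pays
for the distance traveled. Shuffle the leaves, call the first one that is not dead
the \emph{target}, and stay at the unique alive node on the path from the root to
the target. As in Lemma~\ref{lem:alg}, the $j$-th leaf becomes the target with
probability at most $1/j$. While the target is unchanged the player only descends,
so the total cost is at most that of walking from the root to each target and back.
In expectation, this is at most $2h \cdot H(L)$.

\end{document}
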